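\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\addtokomafont{disposition}{\rmfamily}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\stab}{\mathfrak{stab}}
\newcommand{\hol}{\mathfrak{hol}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
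\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cas}{Cas}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}

\title{Irreducible geometries with semi-parallel skew torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We call the torsion of a metric connection semi-parallel if it is annihilated by the curvature. We extend the classification of stabilizer-irreducible geometries with parallel skew torsion, due to Cleyton--Swann and Moroianu--Schwahn, to this pointwise condition. Apart from a free function in the cases of Lie group type and in dimension three, exactly two new kinds of geometry appear: nearly parallel $\rmG_2$-manifolds with three times their canonical torsion, and a single non-Einstein geometry on $\SL(2,\C)$. We also remove the assumption of parallelism from the original theorem for torsion of arbitrary type.
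\end{abstract}

\section{Introduction}

Naturally reductive spaces, nearly K\"ahler manifolds and nearly parallel $\rmG_2$-manifolds all carry a $3$-form $\tau$ which is parallel for the metric connection $\nabla^\tau=\nabla^g+\tau$. The study of such geometries leads, by way of local submersions \cite{CMS,MS}, to those for which the stabilizer $\stab(\tau)\subseteq\so(n)$ acts irreducibly. These were classified by Moroianu and Schwahn \cite[Thm.~4.4]{MS}, who completed and extended a theorem of Cleyton and Swann \cite{CS}. Their result is the following. Let $\nabla$ be a metric connection with parallel torsion $T\neq0$, and let $\h$ be an irreducible Lie algebra with $\hol(\nabla)\subseteq\h\subseteq\stab(T)$. Then $T$ is skew-symmetric, and the geometry belongs to one of the cases (a)--(d) below, with $f$ constant.

Recent work has dealt with torsion which is both parallel and closed \cite{MS2}, and with instanton conditions that force the torsion of a $\rmG_2$- or $\mathrm{Spin}(7)$-structure to be parallel \cite{IPU}. The result closest to ours is again due to Cleyton and Swann \cite[\S6]{CS}: if the intrinsic torsion of an irreducible $G$-structure is skew-symmetric and $G$-invariant, then it is parallel. There the connection is still assumed to preserve an irreducible structure which fixes the torsion.

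In this article we assume nothing about the holonomy or the derivative of the torsion. We keep only the algebraic condition $R^\tau(X,Y)_\ast\tau=0$, and call such a torsion \emph{semi-parallel}. It is related to parallel torsion as semi-symmetric spaces \cite{Sz} are to symmetric ones, and it holds, for instance, for every flat connection.

\begin{thm}\label{main}
Let $(M^n,g)$ be a connected Riemannian manifold and $\tau$ a nowhere vanishing $3$-form whose stabilizer algebra acts irreducibly at every point. Then $\tau$ is semi-parallel if and only if one of the following holds:
\begin{enumerate}[\upshape(a)]
\item $(M,g)$ is locally a non-symmetric isotropy irreducible homogeneous space, and $\nabla^\tau$ is its canonical connection.
\item $(M,g)$ is locally $(H\times H)/H$, $H^\C/H$ or the flat space $\h$, where $H$ is compact and simple, and $\tau$ is the canonical $3$-form multiplied by a nowhere vanishing function $f$.
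\item $(M,g)$ is a strict nearly K\"ahler $6$-manifold or a nearly parallel $\rmG_2$-manifold, and $\nabla^\tau$ is its canonical connection.
\item $n=3$ and $\tau=f\,\mathrm{vol}_g$ for a nowhere vanishing function $f$.
\item $(M,g)$ is a nearly parallel $\rmG_2$-manifold whose canonical connection is $\nabla^{\tau/3}$.
\item Up to homothety, $(M,g,\tau)$ is locally isomorphic to $\SL(2,\C)$ with the left-invariant tensors
\[g(X,Y)=\tfrac12\operatorname{Re}\tr(XY^\ast),\qquad\tau(X,Y,Z)=-\tfrac14\operatorname{Re}\tr([X,Y]Z).\]
\end{enumerate}
\end{thm}

Case (e) contains the flat Cartan--Schouten connection on $S^7$, see \cite{AF}. The role of the factor $3$ is known from \cite{AF} and \cite[App.~A]{AFe}. Case (f) has compact quotients.

\begin{cor}
Let $\tau$ be semi-parallel and as in Theorem~\ref{main}. If $|\tau|$ is constant and $n\neq6,7$, then $\nabla^\tau\tau=0$. If $n\neq3$, then $g$ is Einstein, with the single exception \textup{(f)}.
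\end{cor}

For torsion of arbitrary type, the assumption of parallelism can be deleted from \cite[Thm.~4.4]{MS}:

\begin{thm}\label{second}
Let $\nabla$ be a metric connection with nowhere vanishing torsion $T$ on a connected Riemannian manifold. Let $\h\subseteq\so(TM)$ be a $\nabla$-parallel bundle of irreducible Lie algebras with $\hol(\nabla)\subseteq\h\subseteq\stab(T)$ at every point. Then $T$ is skew-symmetric, and the geometry belongs to one of the cases \textup{(a)--(d)}.
\end{thm}

We do not know whether Theorem~\ref{main} itself extends to semi-parallel torsion of arbitrary type.

The proof of Theorem~\ref{main} starts from the first Bianchi identity, which expresses $\nabla^\tau\tau$ through the curvature (Section~\ref{sec:prelim}). Contracting with $\stab(\tau)$ gives a linear equation for the curvature. In Section~\ref{sec:rigid} we solve it by Casimir estimates, which leave only $\su(3)$ and $\g_2$ as exceptions. These two algebras and the adjoint representations require nonlinear arguments, given in Section~\ref{sec:class}. Once the torsion is known to be parallel, we appeal to \cite{MS}. Theorem~\ref{second} is proved in Section~\ref{sec:nonskew}.

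\section{Geometries with semi-parallel skew torsion}\label{sec:prelim}

\subsection{Notation}

We use the conventions of \cite{MS}. Let $V$ be a Euclidean space of dimension $n$ with orthonormal basis $(e_j)$. We identify $\Lambda^2V=\so(V)$ by $\la PX,Y\ra=P(X,Y)$, and write $E_\ast$ for the action of $E\in\End V$ as a derivation. The inner product $\la E,E'\ra=\frac12\tr(E^tE')$ on $\End V$ extends the usual one on $\Lambda^2V$. The skew and symmetric parts of $E$ are $E^{\mathrm a}$ and $E^{\mathrm s}$.

For a $3$-form $\theta$ we put $\theta_X=X\ip\theta$. If $P\in\Lambda^2V$ and $\theta$ is any form, then $\theta(P)$ denotes the contraction, defined by $\la\theta(P),\beta\ra=\la\theta,P\wedge\beta\ra$. In particular a $4$-form $\Omega$ is a trace-free symmetric operator on $\Lambda^2V$. For $B,P\in\Lambda^2V$ one has
\begin{equation}\label{contr}
\begin{gathered}
(X\wedge B)(P)=\la B,P\ra X+BPX,\qquad(X\ip\Omega)(P)=\Omega(P)X,\\
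\tfrac12(B\wedge B)(P)=\la B,P\ra B+BPB.
\end{gathered}
\end{equation}
A $3$-form $\tau$ defines the symmetric operator $Q(X\wedge Y)=\tau_{\tau_XY}$ and the $4$-form $\sigma=\frac12\sum_j\tau_{e_j}\wedge\tau_{e_j}$. As a $4$-tensor, $\sigma$ is the cyclic sum of $Q$ over three arguments, and
\begin{equation}\label{sigma}
\sigma(X\wedge Y)=\tau_{\tau_XY}-[\tau_X,\tau_Y],\qquad(\tau_X)_\ast\tau=-X\ip\sigma.
\end{equation}
Finally, let $\h\subseteq\so(V)$ be a subalgebra with orthonormal basis $(A_i)$ and orthogonal complement $\h^\perp$. For $G\in\Hom(\h,\Lambda^2V)$ we write $G_i=G(A_i)$, and define $p_G,q_G\in V\otimes\Lambda^3V$ by
\[p_G(W)=\sum_iG_iW\wedge A_i,\qquad q_G(W)=\sum_iA_iW\wedge G_i.\]

\subsection{Curvature identities}

If $\nabla$ is a connection with torsion $T$, and $\xi$ is an endomorphism-valued $1$-form, then
\begin{equation}\label{change}
R^{\nabla+\xi}(X,Y)=R^\nabla(X,Y)+(\nabla_X\xi)_Y-(\nabla_Y\xi)_X+\xi_{T(X,Y)}+[\xi_X,\xi_Y].
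\end{equation}
For $\nabla=\nabla^\tau$, $T=2\tau$ and $\xi=-\tau$ this gives
\begin{equation}\label{curv}
R^\tau(X,Y)=R^g(X,Y)+(\nabla^\tau_X\tau)_Y-(\nabla^\tau_Y\tau)_X+(Q+\sigma)(X\wedge Y).
\end{equation}

\begin{defn}
A \emph{geometry with semi-parallel skew torsion} $(M,g,\tau)$ is a Riemannian manifold with a $3$-form $\tau$ such that $R^\tau(X,Y)\in\stab(\tau)$ for all $X,Y$.
\end{defn}

At a point of such a geometry, let $V$ be the tangent space and $\h=\stab(\tau)$. We write $R^\tau(X,Y)=\sum_iF_i(X,Y)A_i$ with $F\in\Hom(\h,\Lambda^2V)$. The first identity below is a form of the known Bianchi identities for skew torsion, cf.~\cite[\S2]{IS}.

\begin{lem}\label{basic}
Every geometry with semi-parallel skew torsion satisfies
\begin{gather}
6\nabla^\tau_W\tau+4W\ip\sigma=2p_F(W)-q_F(W),\label{B1}\\
\mathfrak{S}_{XYZ}\,R^\tau(X,Y)_\ast\nabla^\tau_Z\tau=0.\label{B2}
\end{gather}
If $\dim\h$ is constant, then $\nabla^\tau_W\tau=(\eta_W)_\ast\tau+\iota_W$ with $\eta_W\in\h^\perp$ and $\iota_W\in(\Lambda^3V)^\h$.
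\end{lem}
\begin{proof}
Put $\alpha=\mathfrak{S}_{XYZ}(\nabla^\tau_X\tau)(Y,Z,W)$. By \eqref{curv} and the Bianchi identity for $R^g$,
\begin{align*}
-q_F(W)(X,Y,Z)&=\mathfrak{S}_{XYZ}\la R^\tau(X,Y)Z,W\ra=2\alpha-4\sigma(W,X,Y,Z),\\
p_F(W)(X,Y,Z)&=\mathfrak{S}_{XYZ}\la R^\tau(W,X)Y,Z\ra\\
&=3(\nabla^\tau_W\tau)(X,Y,Z)-\alpha+4\sigma(W,X,Y,Z).
\end{align*}
Eliminating $\alpha$ gives \eqref{B1}. For \eqref{B2}, take the exterior covariant derivative of the $\Lambda^3$-valued $2$-form $R^\tau_\ast\tau=0$ and use $d^{\nabla^\tau}R^\tau=0$.

If $\dim\h$ is constant, then $\h$ is a smooth bundle. Its sections satisfy $A_\ast\nabla^\tau_W\tau=-(\nabla^\tau_WA)_\ast\tau$. Hence $\h$ annihilates the component of $\nabla^\tau_W\tau$ orthogonal to the $\h$-module $\so(V)_\ast\tau$.
\end{proof}

\subsection{Some special cases}\label{sec:ex}

Parallel torsion is semi-parallel. Together with the following examples, this proves the ``if'' part of Theorem~\ref{main}.

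\begin{ex}
In cases (b) and (d), $\tau=f\tau_0$ where $\nabla^g\tau_0=0$ and $(\tau_0)_X\in\stab(\tau_0)$ for all $X$. Thus $\nabla^\tau\tau_0=0$, and $R^\tau$ annihilates $\tau$.
\end{ex}

\begin{ex}
Whenever $\nabla^{\tau/3}\tau=0$, formula \eqref{change} gives
\begin{equation}\label{third}
R^\tau(X,Y)=R^{\tau/3}(X,Y)+\tfrac49\big(\tau_{\tau_XY}+[\tau_X,\tau_Y]\big).
\end{equation}
A $\rmG_2$-form $\varphi$ satisfies $2\varphi_{\varphi_XY}+[\varphi_X,\varphi_Y]=3X\wedge Y$ (see \cite[\S6.1]{MS}) and $\varphi(\varphi_X)=3X$. Consequently
\begin{equation}\label{g2id}
\varphi_{\varphi_XY}+[\varphi_X,\varphi_Y]\in\ker(\varphi:\Lambda^2V\to V)=\g_2.
\end{equation}
So the torsion in case (e) is semi-parallel. It is not parallel, since $\nabla^\tau\tau=-\frac23\sigma$.
\end{ex}

\begin{ex}\label{sl2}
Write $\mathfrak{sl}(2,\C)=\R^3\oplus i\R^3$, where $\su(2)=\R^3$ and $[X,Y]=2X\times Y$. In case (f), $g$ is the standard metric and $\tau=\operatorname{Re}\det$. Hence $\tau_XY=\overline{X\times Y}$ and $\stab(\tau)=\su(3)$. For $x,y\in\R^3$, the Koszul formula gives
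\[\nabla^g_xy=x\times y,\quad\nabla^g_xiy=3i\,x\times y,\quad\nabla^g_{ix}y=-i\,x\times y,\quad\nabla^g_{ix}iy=-x\times y.\]
On left-invariant fields we thus have $\nabla^\tau_x=\ad x$ and $\nabla^\tau_{ix}=2\tau_{ix}$. Since $[\tau_{ix},\tau_{iy}]=\frac12\ad(x\times y)$, it follows that
\[R^\tau(x,\cdot)=0,\qquad R^\tau(ix,iy)=4\ad(x\times y)\in\stab(\tau).\]
The torsion is therefore semi-parallel, although $\nabla^\tau_{ix}\tau=2(\tau_{ix})_\ast\tau\neq0$. The Ricci tensor of $g$ has eigenvalue $4$ on $\R^3$ and $-12$ on $i\R^3$.
\end{ex}

\section{A rigidity property of irreducible stabilizers}\label{sec:rigid}

In this section $\h\subseteq\so(V)$ is irreducible and annihilates a nonzero $3$-form. Then $\h$ is semisimple. Indeed, a nonzero central element would be a multiple of a complex structure $J$, and $\exp(\pi J)=-\Id$ fixes no nonzero tensor of odd degree. Our goal is the following.

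\begin{prop}\label{key}
Let $F\in\Hom(\h,\Lambda^2V)$ and $v\in\End V$ satisfy
\begin{equation}\label{lin}
\big(2p_F(W)-q_F(W)\big)(A)=AvW\qquad\text{for all }A\in\h,\ W\in V.
\end{equation}
\begin{enumerate}[\upshape(i)]
\item If $v=0$, then $p_F=q_F=0$.
\item The endomorphism $v$ is symmetric.
\item Unless $(\h,V)$ is $(\su(3),\C^3)$ or $(\g_2,\R^7)$, $v$ is a multiple of the identity, and $p_F=q_F$ is an $\h$-invariant $4$-form.
\end{enumerate}
\end{prop}

\subsection{Casimir operators}

Choose the basis $(A_i)$ adapted to the simple ideals of $\h$. For such an ideal $\kk$, let $\Cas=-\sum_{A_i\in\kk}(A_i)_\ast^2$. It acts on $V$ as a scalar $C>0$ and on $\kk$ as a scalar $2a>0$. Whenever we work in an $\h$-isotypic component of some module, we denote the value of $\Cas$ there by $4\mu$. We also put
\[\kappa=1+a-C,\qquad\eps=\tfrac14(\Cas-2a):\ \End V\to\End V.\]
All of these depend on $\kk$. Note that $\eps\geq-a/2$. Expanding the double commutator gives
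\begin{equation}\label{sandwich}
\sum_{A_i\in\kk}A_iEA_i=(2\eps+a-C)E.
\end{equation}
By \eqref{contr}, the Kostant $4$-form $\Phi=\frac12\sum_{A_i\in\kk}A_i\wedge A_i$ acts on $\Lambda^2V$ as $\kappa-\delta$, where $\delta=0$ on $\kk$ and $\delta=1-2\eps$ on $\kk^\perp$. In particular
\begin{equation}\label{Phi}
|X\ip\Phi|^2=\sum_{A_i\in\kk}\la\Phi(A_i)X,A_iX\ra=\kappa C|X|^2,\qquad\text{so }\kappa\geq0.
\end{equation}

\begin{lem}\label{table}
For each simple ideal $\kk$, one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $a\leq2$, and $C-\mu\geq a/2$ on every isotypic component of $\End V$.
\item $\kk$ is $\su(3)$ or $\g_2$, and $V$ consists of $1/t$ copies of $\C^3$ or $\R^7$, where $t=1$ or $t\leq\frac13$. If $t=1$, then $\h=\kk$. On a component of $\End V$ with $C-\mu<a/2$, the triple $(a,C,\mu)$ is one of
\begin{equation}\label{triples}
t\,(3,\tfrac83,\tfrac32),\qquad t\,(3,\tfrac83,\tfrac53),\qquad t\,(4,4,\tfrac73).
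\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
As a $\kk$-module, $V^\C$ consists of copies of an irreducible module of highest weight $\lambda$ and of its dual. Let $\rho$ be the half-sum of the positive roots. Then $C=(\lambda,\lambda+2\rho)$, and $4\mu\leq(2\lambda,2\lambda+2\rho)$ on $\End V$. Hence $C-\mu\geq(\lambda,\rho)$.

If the inner product is rescaled so that long roots have square length $2$, the condition $(\lambda,\rho)<a/2$ says that $(\lambda,2\rho)$ is less than the dual Coxeter number. This happens only for the standard representations of $\su(l)$ and $\mathfrak{sp}(l)$, for $(\mathfrak{spin}(7),\R^8)$ and for $(\g_2,\R^7)$.

The number $1/a$ is the index of $V^\C$ relative to the adjoint representation. By the table of representations of index less than one \cite{AVE}, the only further cases with $a>2$ are $(\mathfrak{spin}(9),\R^{16})$, $(\mathfrak f_4,\R^{26})$ and, up to triality, multiples of $(\so(l),\R^l)$ with $l\geq5$.

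For $\su(l)$ with $l\neq3$, and for $\mathfrak{sp}(l)$, $\mathfrak{spin}(7)$ and $\mathfrak{spin}(9)$, the center of the group fixes no nonzero element of $V^{\otimes3}$. For $l\geq5$, $\so(l)$ has no invariants in $(\R^l)^{\otimes3}$. The only cubic invariant of $\mathfrak f_4$ on $\R^{26}$ is symmetric. Thus (i) holds unless $V$ is a multiple of $(\su(3),\C^3)$ or $(\g_2,\R^7)$.

If there is one copy, its centralizer is abelian, so $\h=\kk$. If there were two copies, irreducibility and semisimplicity would force $\h=\su(3)\oplus\su(2)$, whose group contains $-\Id$. Finally, for $\su(3)$ the values of $\mu/t$ on $\End V$ are $0,\frac23,\frac32,\frac53$, and for $\g_2$ they are $0,1,2,\frac73$. This gives \eqref{triples}.
\end{proof}

On $\Hom(\h,\End V)$ we use the inner product $\la G,G'\ra=\sum_i\la G_i,G'_i\ra$, and write $\la\cdot,\cdot\ra_\kk$ for the partial sum over $A_i\in\kk$. We need the following symmetric operator, a version of the conformal weight operator familiar from Weitzenb\"ock formulas:
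\[(\cW G)(A)=\sum_i[A_i,A]G_i.\]
It preserves each summand $\Hom(\kk,\End V)$. For $E\in\End V$ put
\[l_E(A)=AE,\qquad y_E=l_E^{\mathrm a},\qquad z_E=l_E^{\mathrm s}.\]
For $G\in\Hom(\h,\Lambda^2V)$ put
\[\cN G=G+(\cW G)^{\mathrm a},\qquad m_G=-\sum_iA_iG_i,\qquad G^\ast(A)=\sum_i\la G_i,A\ra A_i.\]
Then $\la m_G,E\ra=\la G,y_E\ra$. The map $G\mapsto G^\ast$ is transposition on $\End\h$ and zero on $\Hom(\h,\h^\perp)$.

\begin{lem}\label{calc}
In each isotypic component the following hold.
\begin{enumerate}[\upshape(i)]
\item On $\kk$ we have $\cW l_E=a\,l_E$. If the values of $G$ are all skew, or all symmetric, then on $\kk$ the part of $\cW G$ with the same symmetry is $(\eps+a-\mu)G$.
\item For $E,E'\in\End V$,
\begin{align*}
\la y_E,y_{E'}\ra_\kk&=\mu\la E^{\mathrm a},E'^{\mathrm a}\ra+(C-\mu)\la E^{\mathrm s},E'^{\mathrm s}\ra,\\
\la z_E,z_{E'}\ra_\kk&=(C-\mu)\la E^{\mathrm a},E'^{\mathrm a}\ra+\mu\la E^{\mathrm s},E'^{\mathrm s}\ra.
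\end{align*}
\item For $G\in\Hom(\h,\Lambda^2V)$ and $K=\cW G-l_{m_G}$,
\[p_G(W)(A)=(G(A)+K(A))W,\qquad q_G(W)(A)=(G^\ast(A)-K(A)^t)W.\]
\item We have $p_G=\Omega+p'$ and $q_G=\Omega-p'$, where $\Omega$ is a $4$-form and $p'\perp\Lambda^4V$. With norms taken in $V\otimes\Lambda^3V$,
\[|p'|^2=\la G-G^\ast,G\ra,\qquad|p_G|^2=2\la\cN G,G\ra-2|m_G|^2.\]
In particular $\cN\geq0$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{sandwich}, $\sum_i[A_i,A]A_i=aA$ for $A\in\kk$, which is the first claim of (i). The part of $\cW G$ in the second claim is $\frac12\sum_i[[A_i,A],G_i]$. Expanding the Casimir operator of $\Hom(\kk,\End V)$ gives
\[4\mu\,G(A)=\Cas(G(A))+2a\,G(A)-2\sum_i[[A_i,A],G_i],\]
and (i) follows. Part (ii) follows from $\la l_E,l_{E'}\ra_\kk=C\la E,E'\ra$ and, by \eqref{sandwich}, $\la l_E,(l_{E'})^t\ra_\kk=(2\mu-C)\la E,E'^t\ra$. Part (iii) is \eqref{contr}, since $K(A)=\sum_iA_iAG_i$.

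For (iv), note that $p_G+q_G$ is the $4$-form $\sum_iG_i\wedge A_i$, and that $\sum_je_j\wedge(p_G-q_G)(e_j)=0$. By (iii), $|p_G|^2=2\la G+K,G\ra$ and $\la q_G,p_G\ra=2\la G^\ast+K,G\ra$. Their difference is $2|p'|^2$.
\end{proof}

The next lemma controls the first two moments of $\eps$.

\begin{lem}\label{moments}
Let $w$ be a symmetric endomorphism of norm one in an isotypic component, and let $y=y_w$. Then
\[\la\eps y,y\ra_\kk=\mu\,(C-\mu-a/2),\qquad\la(2\eps^2-\eps)y,y\ra_\kk\leq\kappa\mu.\]
\end{lem}
\begin{proof}
We drop the index $\kk$ and write $z=z_w$. Then $|y|^2=C-\mu$ and $|z|^2=\mu$. Since $z(A)=\frac12[A,w]$, we have $\eps z=(\mu-a/2)z$. Pairing $\cW(y+z)=a(y+z)$ with $y-z$ therefore gives
\[\la\eps y,y\ra+(a-\mu)|y|^2-\tfrac a2|z|^2=a(|y|^2-|z|^2),\]
which is the first formula.

Next, $w_\ast A=2y(A)$ and $w_\ast$ is symmetric. Hence
\[|w_\ast\Phi|^2=\sum_{A_i\in\kk}\la\Phi,\,w_\ast^2A_i\wedge A_i+w_\ast A_i\wedge w_\ast A_i\ra=8\kappa(C-\mu)-4\la\delta y,y\ra.\]
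Consider the skew operator $L=[\Phi,w_\ast]$ on $\Lambda^2V$. In an eigenbasis of $w$ its entries are $\pm(w_i+w_j-w_k-w_l)\Phi_{ijkl}$. For four fixed indices, the squares of the six factors $w_i+w_j-w_k-w_l$ add up to $8\sum w_i^2-2(\sum w_i)^2$. By \eqref{Phi} and $\tr w^2=2$, we obtain
\[\tr(L^tL)=8\sum_j|we_j\ip\Phi|^2-2|w_\ast\Phi|^2=16\kappa\mu+8\la\delta y,y\ra.\]
On the other hand $LA=-2\delta y(A)\in\kk^\perp$ for $A\in\kk$. As $L$ is skew, this gives $\tr(L^tL)\geq8|\delta y|^2$. It remains to observe that $\delta^2-\delta=2(2\eps^2-\eps)$ on all of $\Lambda^2V$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Equation \eqref{lin} is linear and equivariant, so we may assume that $(F,v)$ lies in one isotypic component. Put $m=m_F$, $w=v+m$ and $\cT G=\cN G+G-G^\ast$. By Lemma~\ref{calc}(iii), equation \eqref{lin} reads $2F-F^\ast+2K+K^t=l_v$. Its skew and symmetric parts are
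\begin{equation}\label{two}
\cT F=y_w,\qquad3(\cW F)^{\mathrm s}=z_{w+2m}.
\end{equation}
Pairing the first equation with $F$ gives
\begin{equation}\label{energy}
\la v,m\ra=\tfrac12|p_F|^2+\la F-F^\ast,F\ra\geq\tfrac12|p_F|^2.
\end{equation}
Since $|q_F|=|p_F|$, this proves (i). Pairing the second equation with $z_E=l_E-y_E$ and using Lemma~\ref{calc}(i) gives
\begin{equation}\label{test}
3\la F,(\mu-\eps)y_E\ra_\kk=\la z_{w+2m},z_E\ra_\kk.
\end{equation}

\emph{Step 1: $w$ and $v$ are symmetric.} Let $E$ lie in $\h^\perp$ or in $\h$, and in our isotypic component. Then $y_E(A)=\frac12[A,E]$, so $\eps y_E=(\mu-a/2)y_E$. Thus $y_E|_\kk$ is an eigenvector of the symmetric operator $\cT$. Its eigenvalue, which we call $1/\gamma$, is $2+a/2$ if $E\in\h^\perp$ and $3+a/2$ if $E\in\h$. By \eqref{two},
\begin{equation}\label{skewm}
\la F,y_E\ra_\kk=\gamma\mu\la w,E\ra.
\end{equation}
Now let $E$ be the component of $w$ in $\h^\perp$ or in $\h$, and suppose that $E\neq0$. Summing \eqref{skewm} over all ideals shows that $\la m,E\ra\geq\gamma\mu|E|^2$. Hence \eqref{test} yields
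\[\tfrac32a\,\gamma\mu\geq(C-\mu)(1+2\gamma\mu).\]
If $C-\mu\geq a/2$, this forces $\gamma\mu\geq1$. That is impossible, because $\mu\leq C-a/2\leq1+a/2$. Otherwise we are in \eqref{triples}, where $C-\mu\geq a/3$, and the inequality forces $\gamma\mu\geq\frac25$. But for $t\leq\frac13$ we have $\gamma\mu\leq\frac7{18}$. For $t=1$ the only such component of $\so(V)$ is $\su(3)$, where $\gamma\mu=\frac13$.

Thus $w$ is symmetric. By \eqref{skewm}, so are $m$ and $v$. This proves (ii).

\emph{Step 2: solving for $F$.} The operator $\cN$ is the scalar $r:=1+a-\mu$ on $\End\kk$. For two distinct ideals, it is the identity on $\Hom(\kk,\kk')$, since there $\mu=a/2=-\eps$. So $\cN$ commutes with transposition on $\End\h$. As $w$ is symmetric, the $\End\h$-component of $y:=y_w$ is symmetric. By \eqref{two} and $\cN\geq0$, the same is true of $F$.

Decompose $\Lambda^2V$ into $\kk$, the sum $\h'$ of the other ideals, and the eigenspaces of $\eps$ in $\h^\perp$. Let $y_\nu$ and $F_\nu$ be the corresponding components of $y|_\kk$ and $F|_\kk$. Then \eqref{two} says that
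\[d_\nu F_\nu=y_\nu,\qquad d_\nu=\begin{cases}r&\text{on }\kk,\\1&\text{on }\h',\\r+1+\eps&\text{on }\h^\perp.\end{cases}\]
All $d_\nu$ are nonnegative, for every ideal. The other ideals contribute the transpose of the component $y_{\h'}$, so
\begin{equation}\label{mw}
\la m,w\ra=\la F,y\ra\geq\la F,y\ra_\kk+|y_{\h'}|^2.
\end{equation}

On the trivial isotypic component, $v$ and $w$ are scalars. There $F=F^\ast$, and $p_F=q_F$ is an invariant $4$-form. In view of (i), it remains to show that $v=0$ on every nontrivial component, when $(\h,V)$ is not one of the two excluded pairs. By \eqref{energy} we have $\la v,w\ra\geq|v|^2$. We may therefore assume that $|w|=1$, and it suffices to prove that $\la v,w\ra\leq0$.

\emph{Step 3: the main inequality.} Choose $\kk$ with $\mu>0$. By Lemma~\ref{table}, $a\leq2$, so $\eps\geq-1$. Moreover $r=\kappa+C-\mu>0$. Take $E=w$ in \eqref{test} and use \eqref{mw}. This gives
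\[\sum_\nu\frac{\mu-3\eps_\nu}{d_\nu}|y_\nu|^2-2\mu|y_{\h'}|^2\geq\mu.\]
Multiply by $r$ and subtract $\mu\sum_\nu|y_\nu|^2=\mu(C-\mu)$. Recalling that $\mu=a/2$ if $y_{\h'}\neq0$, we find
\begin{equation}\label{fineq}
\sum_\nu f_\nu|y_\nu|^2\geq\kappa\mu,\qquad f_\nu=\begin{cases}0&\text{on }\kk,\\2\eps^2-\eps&\text{on }\h',\\-\dfrac{3r\eps+\mu(1+\eps)}{r+1+\eps}&\text{on }\h^\perp.\end{cases}
\end{equation}
Put $\beta=\max\{1,3r/(r+1)\}\in[1,3)$. We claim that $f_\nu\leq2\eps^2-\beta\eps$, and that the inequality is strict on $\h^\perp$ when $\eps>-1$. This is clear on $\kk$, where $\eps=0$, and on $\h'$, where $\eps<0$. On $\h^\perp$ we have
\[d_\nu(2\eps^2-\beta\eps-f_\nu)=\begin{cases}(2d_\nu-\beta)\eps^2+\mu(1+\eps)&\text{if }r\geq\frac12,\\(1+\eps)\big(2\eps^2+(2r-1)\eps+\mu\big)&\text{if }r<\frac12.\end{cases}\]
In the first case $2d_\nu\geq2r\geq\beta$. In the second case $\mu=1+a-r>\frac12$, so the quadratic factor has negative discriminant. This proves the claim. With Lemma~\ref{moments} we arrive at
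\begin{equation}\label{chain}
\kappa\mu\leq\sum_\nu f_\nu|y_\nu|^2\leq\la(2\eps^2-\beta\eps)y,y\ra_\kk\leq\kappa\mu-(\beta-1)\la\eps y,y\ra_\kk.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $C-\mu\geq a/2$, that is, $\la\eps y,y\ra_\kk\geq0$. Then equality holds throughout \eqref{chain}. So $\eps<0$ on every nonzero component $y_\nu$ outside $\kk$. As $\la\eps y,y\ra_\kk\geq0$, there are no such components, and $\eps y|_\kk=0$. Now \eqref{test} reads $3\la F,y\ra_\kk=\la v+3m,w\ra$, and \eqref{mw} gives $\la v,w\ra\leq0$.

Otherwise we are in \eqref{triples} with $t\leq\frac13$. There $\kappa\geq1$ and $|\eps|\leq a/2$. The first two inequalities of \eqref{chain} give
\[1\leq\frac{a^2(C-\mu)}{2\mu}+3\Big(\mu+\frac a2-C\Big).\]
For the three triples the right-hand side is $\frac72t^2+t$, $\frac{27}{10}t^2+\frac32t$ and $\frac{40}7t^2+t$. Each of these is at most $\frac{61}{63}$, a contradiction.\qed

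\section{The local classification}\label{sec:class}

Let $(M,g,\tau)$ be a connected geometry with nowhere vanishing semi-parallel skew torsion, such that $\h=\stab(\tau)$ is irreducible at every point. Until \S\ref{sec:end} we assume that $\dim\h$ is constant. Semisimple subalgebras are rigid, so the conjugacy class of $\h$ is then constant as well.

If $\Hom_\h(\h,V)\neq0$, then $\h$ is simple and $V$ is its adjoint representation. We postpone this case to \S\ref{sec:adj}. Otherwise every invariant $3$-form contracts to zero with $\h$. By Schur's Lemma, $\tau(\tau_X)=cX$ for some $c>0$. Define $u\in\End V$ by $c\,uW=\tau(\eta_W)$, with $\eta$ as in Lemma~\ref{basic}. Then $\tau_{uW}$ is the projection of $\eta_W$ to $\tau_V:=\{\tau_X\,|\,X\in V\}\subseteq\h^\perp$. For $A\in\h$ and $P\in\so(V)$ we have $(P_\ast\tau)(A)=\tau([A,P])=A\tau(P)$. Consequently
\begin{equation}\label{sigmaA}
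(\nabla^\tau_W\tau)(A)=c\,AuW,\qquad\sigma(A)=-cA.
\end{equation}
Contracting \eqref{B1} with $A$ now shows that \eqref{lin} holds with $v=c(6u-4\Id)$.

\subsection{The generic case}

We use the Skew-Torsion Holonomy Theorem of Olmos--Reggiani and Nagy \cite{OR,Na}: if $\mathfrak l\subsetneq\so(V)$ is irreducible and $\tau$ is a $3$-form with $\tau_V\subseteq\mathfrak l$, then $\mathfrak l$ annihilates $\tau$.

\begin{prop}\label{generic}
If $(\h,V)$ is not an adjoint representation, nor $(\su(3),\C^3)$ or $(\g_2,\R^7)$, then $\nabla^\tau\tau=0$ and case \textup{(a)} holds.
\end{prop}
\begin{proof}
By Proposition~\ref{key}, $p_F=q_F=\Omega$ is an invariant $4$-form. By \eqref{B1}, so is $\psi:=\nabla^\tau\tau=\frac16(\Omega-4\sigma)$. Hence \eqref{B2} becomes
\[\big(\mathfrak{S}_{XYZ}R^\tau(X,Y)Z\big)\ip\psi=0.\]
The vector in brackets is $\Omega(X,Y,Z,\cdot)$. By irreducibility, $\Omega=0$ on the open set where $\psi\neq0$.

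Suppose that this set is nonempty. On it $\psi=-\frac23\sigma$, that is, $\nabla^{\tau/3}\tau=0$. By \eqref{third}, the symmetric operator
\[(2Q-\sigma)(X\wedge Y)=\tau_{\tau_XY}+[\tau_X,\tau_Y]\]
takes values in $\h$. By \eqref{sigmaA} it equals $c\pr_\h$, and taking the trace gives $\dim\h=2n$. Moreover $\h\oplus\tau_V$ is a Lie algebra. It does not annihilate $\tau$, so it is all of $\so(V)$. Thus $3n=n(n-1)/2$, which means $n=7$ and $\h=\g_2$, a contradiction. So $\tau$ is parallel, and \cite[Thm.~4.4]{MS} applies.
\end{proof}

\subsection{The stabilizers $\su(3)$ and $\g_2$}

In these cases $\h^\perp$ is $\tau_V\oplus\R J$ or $\tau_V$, and $J_\ast\tau$ is $\su(3)$-invariant. Hence $\nabla^\tau_W\tau=(\tau_{uW})_\ast\tau+\iota'_W$ with $\iota'_W$ invariant. By Proposition~\ref{key}(ii), $u$ and $v$ are symmetric. Since $\mathrm{Sym}^2V$ contains no copy of $V$, the tensor $\iota'$ is the $V$-isotypic part of $\nabla^\tau\tau$. It vanishes by \eqref{B1} and Proposition~\ref{key}(i).

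The metric connection $\nabla^0_X:=\nabla^\tau_X-\tau_{uX}$ therefore parallelizes $\tau$. Its curvature lies in $\h$, and its torsion is
\[T^0(X,Y)=2\tau_XY-\tau_{uX}Y-\tau_XuY.\]
By \eqref{change}, the condition $R^\tau(X,Y)\in\h$ means that
\[\tau_{(\nabla^0_Xu)Y-(\nabla^0_Yu)X+uT^0(X,Y)}+[\tau_{uX},\tau_{uY}]\in\h.\]
For $\g_2$ we use \eqref{g2id} and put $s=1$. For $\su(3)$ we put $s=0$. Here $\tau_X$ anticommutes with $J$, so $[\tau_X,\tau_Y]\in\mathfrak u(3)$, and its $J$-component is a nonzero multiple of $\la JX,Y\ra$. In both cases we obtain
\begin{equation}\label{codazzi}
(\nabla^0_Xu)Y-(\nabla^0_Yu)X+uT^0(X,Y)=s\,\tau_{uX}uY,
\end{equation}
and for $\su(3)$ also $uJu=0$.

At a given point, let $(e_i)$ be an eigenbasis of $u$ with eigenvalues $u_i$. Then \eqref{codazzi} reads
\begin{equation}\label{comp}
\la(\nabla^0_{e_i}u)e_j-(\nabla^0_{e_j}u)e_i,e_k\ra+\big(u_k(2-u_i-u_j)-s\,u_iu_j\big)\tau_{ijk}=0.
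\end{equation}
Since $u$ is symmetric, the derivatives cancel in the cyclic sum. Thus
\begin{equation}\label{cyclic}
2(u_i+u_j+u_k)=(2+s)(u_iu_j+u_ju_k+u_ku_i)\qquad\text{whenever }\tau_{ijk}\neq0.
\end{equation}
Recall from \cite[\S2.3]{MS} that a geometry with parallel skew torsion and stabilizer $\su(3)$ or $\g_2$ belongs to case (c).

\begin{prop}\label{g2}
If $\h=\g_2$ and $n=7$, then case \textup{(c)} or \textup{(e)} holds.
\end{prop}
\begin{proof}
Put $x_j=3u_j-1$. Then \eqref{cyclic} says that $x_ix_j+x_jx_k+x_kx_i=3$. Equivalently, the product of the three numbers $x_l+\sqrt{-3}$, $l=i,j,k$, is real. So the diagonal matrix $b$ with entries $b_j=(x_j+\sqrt{-3})/(x_j-\sqrt{-3})$ preserves $\tau$.

The stabilizer of $\tau$ in $\mathrm{GL}(7,\C)$ is the product of $\rmG_2^\C\subset\mathrm{SO}(7,\C)$ with the cube roots of unity. Hence $b$ is a cube root of unity times a diagonal matrix $b'\in\rmG_2$ with entries $\pm1$. In particular the eigenvalues of $u$ lie in a fixed finite set, so they are constant on $M$.

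Suppose that $b'\neq\Id$. The involutions of $\rmG_2$ are all conjugate. Their eigenspaces $V_+$ and $V_-$ have dimensions $3$ and $4$, and $\tau\in\Lambda^3V_+\oplus(V_+\otimes\Lambda^2V_-)$, with nonzero second component. Let $u_+\neq u_-$ be the eigenvalues of $u$ on $V_\pm$. As $u$ stays in one $\rmG_2$-orbit, $\nabla^0_Xu=[P_X,u]$ for some $P_X\in\g_2$.

Multiply \eqref{comp} by $\tau_{ijk}$ and sum over $e_i,e_j\in V_-$ and $e_k\in V_+$. The derivatives contribute $2(u_--u_+)\sum_{e_i\in V_-}\la P_{e_i},\tau_{e_i}\ra=0$. Therefore $2u_+=2u_+u_-+u_-^2$. Comparing with \eqref{cyclic} gives $2(u_++2u_-)=6u_+$, contradicting $u_+\neq u_-$.

So $u$ is a constant scalar, and $2u=3u^2$ by \eqref{cyclic}. If $u=0$, then $\nabla^\tau\tau=0$. If $u=\frac23$, then $\nabla^0=\nabla^{\tau/3}$ parallelizes $\tau$.
\end{proof}

\begin{prop}\label{su3}
If $\h=\su(3)$ and $n=6$, then case \textup{(c)} or \textup{(f)} holds.
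\end{prop}
\begin{proof}
If $u$ vanishes identically, then $\tau$ is parallel. Otherwise consider a point where $I:=\im u$ has dimension $d>0$. Since $uJu=0$, we have $JI\subseteq\ker u=I^\perp$, so $d\leq3$.

Let $X\in I$ be an eigenvector with eigenvalue $u_1$. By \eqref{cyclic}, $\tau_X$ maps $\ker u$ into an eigenspace whose eigenvalue satisfies $u_1+u_2=u_1u_2$. This determines $u_2$, and $u_2\neq0$. The kernel of $\tau_X$ is spanned by $X$ and $JX$. Hence $\tau_X(\ker u)$ is a subspace of $I\cap X^\perp$ of dimension $5-d$. It follows that $d=3$ and that $u=u_2\Id$ on $I\cap X^\perp$. This holds for each eigenvector $X\in I$, so $u$ is scalar on $I$, with $2u_1=u_1^2$. Thus $u=2\pr_I$. By continuity this holds on all of $M$.

By \eqref{cyclic}, the nonzero components of $\tau$ belong to the eigenvalue triples $(2,2,0)$ and $(0,0,0)$. So $I$ is a Lagrangian subspace with $\tau|_I=0$. The group $\mathrm{SU}(3)$ is transitive on such subspaces, with stabilizer $\mathrm{SO}(3)$. The algebraic term in \eqref{comp} vanishes for both triples, so $\nabla^0u$ is totally symmetric. On the other hand $\nabla^0_Xu$ interchanges $I$ and $I^\perp$. Among any three eigenvectors two lie in the same eigenspace, and hence $\nabla^0u=0$.

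Thus $\nabla^0$ parallelizes $g$, $\tau$, $u$ and $T^0$. Its holonomy algebra lies in $\so(3)$, acting diagonally on $\R^3\oplus\R^3$. This representation has no nonzero algebraic curvature tensors \cite[\S4]{CS}. By the first Bianchi identity, the curvature of $\nabla^0$ is then determined algebraically by $(g,\tau,u)$, and so it is parallel. By \cite[Ch.~VI, Thm.~7.4]{KN}, any two such geometries with the same value of $|\tau|$ are locally isomorphic. Example~\ref{sl2} is one of them.
\end{proof}

\subsection{Adjoint representations}\label{sec:adj}

Here the first Bianchi identity is combined with the full trace of \eqref{B2}.

\begin{prop}\label{adjoint}
If $V$ is the adjoint representation of $\h$, then case \textup{(b)} or \textup{(d)} holds.
\end{prop}
\begin{proof}
Write $\tau=f\tau_0$, where $f>0$ is chosen so that $X\mapsto A_X:=(\tau_0)_X$ is an isometry from $V$ onto $\h$. Take $A_i=A_{e_i}$. In the notation of Section~\ref{sec:rigid}, $C=2$ and $a=1$. The Jacobi identity says that $\Phi=0$ and $\sigma=0$. Hence $\sum_iA_iPA_i=-\pr_\h P$ for $P\in\Lambda^2V$, and $\eps=\frac12$ on $\h^\perp$.

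The invariant $3$-forms are the multiples of $\tau_0$. After rescaling $\eta$ in Lemma~\ref{basic}, we thus have
\[\nabla^\tau_{e_j}\tau=\zeta_j+df(e_j)\tau_0,\qquad\zeta_j=(\eta_j)_\ast\tau_0=\sum_i\eta_je_i\wedge A_i,\qquad\eta_j\in\h^\perp.\]
Note that $(\zeta_j)_Y=[\eta_j,A_Y]-A_{\eta_jY}$ and $\zeta_j(A_Y)=\eta_jY$. In particular $|\zeta|^2=2|\eta|^2$. We shall prove that $\eta=0$.

Put $G_i=F_i-df\wedge e_i$. Since $\sum_iA_iW\wedge e_i=2A_W$, the terms $df\wedge e_i$ contribute exactly $6\,df(W)\tau_0$ to the right-hand side of \eqref{B1}. Therefore
\begin{equation}\label{adjB1}
6\zeta=2p_G-q_G.
\end{equation}

\emph{Step 1: the tensor $G-G^\ast$.} Let $D(P,P')=\sum_j\la(\zeta_j)_{Pe_j},P'\ra$. By \eqref{curv} and the pair symmetry of $R^g+Q$,
\[\la(G-G^\ast)(A_i),P\ra=D(P,A_i)-D(A_i,P).\]
Define the $3$-form $\theta=\sum_je_j\wedge\eta_j$, and write $\theta_i=\theta_{e_i}$. Then
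\[D(P,A_i)=\Big\la P,\sum_je_j\wedge\eta_je_i\Big\ra=\la P,\eta_i-\theta_i\ra.\]
View $\eta$ as an element of $\Hom(\h,\h^\perp)$. For $P\in\h^\perp$, Lemma~\ref{calc}(i) gives, on each isotypic component,
\[D(A_i,P)=\Big\la\sum_j[[A_j,A_i],\eta_j],P\Big\ra=(3-2\mu)\la\eta_i,P\ra.\]
So the $\h^\perp$-valued part $B$ of $G$ is
\begin{equation}\label{Bform}
B_i=(2\mu-2)\eta_i-\pr_{\h^\perp}\theta_i.
\end{equation}
The $\h$-valued part of $G-G^\ast$ has the matrix $\chi_{ij}=\la\theta_j,A_i\ra-\la\theta_i,A_j\ra$. As a $2$-form, $\chi$ satisfies
\[\la\chi,P\ra=\la\theta,P_\ast\tau_0\ra=\sum_j\la\eta_j,[P,A_j]\ra.\]
Hence $\chi=\sum_j[A_j,\eta_j]\in\h^\perp$, and
\begin{equation}\label{Delta}
\la G-G^\ast,G\ra=|B|^2+|\chi|^2.
\end{equation}

\emph{Step 2: $|B|^2\leq4|\eta|^2$.} On any $3$-form $\vartheta$,
\[\Cas\vartheta=3C\vartheta+2\sum_{i,j}e_j\wedge A_i\vartheta_jA_i=2\sum_je_j\wedge\pr_{\h^\perp}\vartheta_j.\]
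The map $\vartheta\mapsto(\pr_{\h^\perp}\vartheta_j)_j$ is the adjoint of $\eta\mapsto\theta$. So the symmetric operator $\eta\mapsto(\pr_{\h^\perp}\theta_j)_j$ has only the eigenvalues $0$ and $2\mu$. By \eqref{Bform}, those of $\eta\mapsto B$ are $2\mu-2$ and $-2$. Lemma~\ref{calc}(iv), applied to an isotypic component of $\eta$, gives $|\eta|^2\leq2\la\cN\eta,\eta\ra=(5-2\mu)|\eta|^2$. Thus $0\leq\mu\leq2$, and the estimate follows.

\emph{Step 3: $|B|^2=6|\eta|^2$.} Put $x=\sum_j\eta_je_j$. Contracting the first two arguments of \eqref{adjB1} gives
\[\tfrac12\sum_i[A_i,G_i]=\sum_je_j\ip\zeta_j=-\chi-A_x.\]
The $\h$-component of the left-hand side is $\frac14\sum\chi_{ij}[A_i,A_j]=\frac12\pr_\h\chi=0$. Hence $x=0$.

Identity \eqref{B2} is an equation in $\Lambda^3V\otimes\Lambda^3V$. Its full trace is
\[\sum_{i,j}\la(A_i)_\ast(F_i\wedge e_j),\zeta_j\ra=0.\]
The terms $df\wedge e_i$ of $F_i$ contribute
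\[2\sum_j\la A_{df}\wedge e_j-df\wedge A_j,\zeta_j\ra=-4\la x,df\ra=0.\]
The terms $G_i$ contribute $2|\chi|^2+\la q_G,\zeta\ra$. In the notation of Lemma~\ref{calc}(iv), $6\zeta=\Omega+3p'$ and $q_G=\Omega-p'$. So $\la q_G,\zeta\ra=6|\zeta|^2-2|p'|^2$. Using \eqref{Delta}, we obtain
\[0=2|\chi|^2+12|\eta|^2-2(|B|^2+|\chi|^2),\]
as claimed.

Steps 2 and 3 give $\eta=0$. Thus $\nabla^\tau\tau_0=0$, and since $\tau_X\in\h$, also $\nabla^g\tau_0=0$. If $\h$ has rank one, we are in case (d). Otherwise the algebraic curvature tensors with values in $\h$ are the multiples of $\pr_\h$ \cite[Lem.~4.1]{MS}. Then $R^g$ is such a multiple, $g$ is Einstein, and the factor is constant. According to its sign, $(M,g,\tau_0)$ is locally one of the three symmetric spaces in (b).
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}\label{sec:end}

By semicontinuity, $\dim\stab(\tau)$ is locally constant on an open dense set $M_0\subseteq M$. Propositions \ref{generic}--\ref{adjoint} apply to each component of $M_0$. In every case $\tau/|\tau|$ is parallel for some metric connection. Hence each $\mathrm O(n)$-invariant polynomial in $\tau/|\tau|$ has zero differential on $M_0$, and so is constant on $M$. These polynomials separate the orbits. Therefore $\dim\stab(\tau)$ is constant, and $M_0=M$.\qed

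\section{Torsion of arbitrary type}\label{sec:nonskew}

\begin{proof}[Proof of Theorem~\ref{second}]
Write $\nabla=\nabla^g+\xi$, so that $0\neq\xi\in(V\otimes\Lambda^2V)^\h$. The connected group of $\h$ cannot contain $-\Id$. Hence $\h$ is semisimple. Also $V$ is not of quaternionic type, since on such a representation a central element acts as $-\Id$.

We first show that $\xi$ is a $3$-form. If $V$ is the adjoint representation, then $\Cas=2C$ on $\h^\perp$ (see \S\ref{sec:adj}). So $V$ occurs only once in $\Lambda^2V$, and $\xi$ is a multiple of the canonical $3$-form. If $\nabla\xi=0$, we apply \cite[Thm.~4.4]{MS}.

In the remaining case, every equivariant map $V\to\Lambda^2V$ takes values in $\h^\perp$. At some point, $\zeta=\nabla\xi$ is a nonzero element of $V\otimes\Hom_\h(V,\h^\perp)$. By \eqref{change}, $R^\nabla-R^g$ is the sum of an invariant tensor and the $V$-isotypic tensor $D(X,Y)=(\zeta_X)_Y-(\zeta_Y)_X$. As $R^\nabla$ takes values in $\h$, the bilinear form $D$ is symmetric on $\h^\perp\times\h^\perp$.

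This is a linear, equivariant condition on $\zeta$. After complexifying, it therefore holds for $x\otimes\xi'$, for all $x$ in some irreducible summand $E\subseteq V^\C$ and some nonzero equivariant map $\xi':V^\C\to(\h^\perp)^\C$. Explicitly,
\begin{equation}\label{sym}
\la\xi'(Px),P'\ra=\la\xi'(P'x),P\ra\qquad\text{for }x\in E,\ P,P'\in(\h^\perp)^\C.
\end{equation}
The left-hand side is $\la P,x\wedge\xi'^tP'\ra$. Hence
\begin{equation}\label{incl}
E\wedge\im\xi'^t\subseteq\h^\C\oplus\im\xi'.
\end{equation}

Suppose that $V$ is of real type. Then \eqref{incl} gives $(\h^\perp)^\C=\im\xi'$, so $\xi'^t\xi'$ is a nonzero scalar. Taking $P=\xi'_Y$ and $P'=\xi'_Z$ in \eqref{sym} yields $\xi'_YZ=\xi'_ZY$. Since each $\xi'_Y$ is skew, this forces $\xi'=0$, a contradiction.

So $V^\C=E\oplus\bar E$. The right-hand side of \eqref{incl} has no invariant elements, whereas $E\wedge\bar E$ contains the complex structure. Thus $\im\xi'^t=E$, and $\im\xi'$ is irreducible of dimension $\dim E$. Since $\Lambda^2E\subseteq(\h^\perp)^\C$, \eqref{incl} gives $\Lambda^2E=\im\xi'$. Hence $\dim E=3$ and $\h=\su(3)$. For this algebra all invariant elements of $V\otimes\Lambda^2V$ are $3$-forms.

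In all cases $\xi=\tau$ is a $3$-form. It is semi-parallel, and $\stab(\tau)\supseteq\h$ is irreducible, so Theorem~\ref{main} applies. In cases (e) and (f) we have $\nabla_W\tau=-uW\ip\sigma$, where $u\neq0$ and the equivariant map $X\mapsto X\ip\sigma$ is injective. As $\nabla_W\tau$ is $\h$-invariant, $\h$ would fix a nonzero vector. So these two cases do not occur.
\end{proof}

\end{document}
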